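# Security of quantum key distribution with phase correlations of unbounded length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decoy-state quantum key distribution (QKD) relies on laser pulses with random phases, but the phases produced by fast sources are correlated. The existing security proof for this situation is asymptotic, needs a known finite memory length, and splits the key accordingly. Here, we remove the memory assumption. We require only that each phase, conditioned on all the others, be uniform with probability at least $q$. We prove that a single key is then secure against coherent attacks, at the same asymptotic rate as for the worst independent source with the same $q$. We also give a closed-form finite key length whose statistical correction does not depend on the range of the correlations.

## I. Introduction

Quantum key distribution (QKD) lets Alice and Bob generate a key that is secret from an eavesdropper, Eve, provided that their devices behave as the security proof assumes. Most systems use attenuated lasers and the decoy-state method [1], whose standard analysis needs independent, uniformly distributed pulse phases. Gain-switched lasers violate this requirement at high repetition rates, because light left in the cavity seeds later pulses [2,3].

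Currás-Lorenzo, Nahar, Lütkenhaus, Tamaki and Curty [4] proved asymptotic security in this situation under two conditions. The phases must form a Markov process of known order $l_c$, and each phase must have density at least $q/2\pi$ given all the others. They divide the rounds into $l_c+1$ groups, reduce each group to an independent model source [5], and distil a separate key from each.

Later work gave finite-key proofs for imperfect but *independent* phases [6–8]. Correlations between Alice's *setting choices* have been treated both by partitioning the rounds [9,10] and without partitioning [11], and long tails by truncation [9,12]. Arbitrary correlations of a qubit source can be tolerated if a source test is added to the hardware [13]. For the laser phases, as far as we know, the assumption of finite memory has remained, although a real cavity has no sharp memory cutoff [3].

Here, we show that this assumption is unnecessary. With one privacy amplification step and against coherent attacks, we prove two results.

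* The asymptotic rate equals the collective-attack rate of the independent model source (Theorem 1 and its corollary). This is at least the rate of Ref. [4], and it is optimal given $q$.
* For three-intensity BB84, an explicit key length holds for every block size (Theorem 2). For $n$ detections and fixed secrecy, its correction is $O(\sqrt{n\log n})$, uniformly in the phase distribution and the channel loss.

## II. Assumptions and protocol description

### A. Assumptions of the proof

Alice emits $N$ pulses with phases $\phi_1,\dots,\phi_N$. We write $\phi_{\neg i}$ for all phases except the $i$-th, and $\log$ for the binary logarithm.

(B1) For a known $q\in(0,1]$ and every $i$, almost surely
$$\Pr[\phi_i\in I\mid\phi_{\neg i}]\ge q\,|I|/2\pi\quad\text{for all measurable }I\subseteq[0,2\pi).\tag{1}$$

(B2) Alice's settings $x=(\mu,\omega,b)$, consisting of intensity, basis and bit, are drawn independently from a finite set $\mathcal X$ with probabilities $p_x=p_{\omega\mu}/2>0$. They are independent of the phases. The emitted state is $|\psi_{x,\phi}\rangle=V_{b\omega}|\sqrt\mu e^{i\phi}\rangle$. The $V_{b\omega}$ are known isometries that commute with phase shifts: $U_\theta V_{b\omega}=V_{b\omega}e^{i\theta\hat n}$ for some unitaries $U_\theta$.

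(B3) In each round, Bob's measurement consists of a basis-independent test for a detection, followed by a two-outcome measurement. We attribute the first part to the channel.

Assumption (B1) is Assumption (A2) of Ref. [4], and (B2) and (B3) restate its (A3)–(A8). Its Markov assumption (A1) is dropped, and nothing replaces it.

Eve applies an arbitrary channel to all $N$ pulses and keeps a system $E$, which includes the pattern of detections. Our bounds do not depend on the dimension of $E$. We may therefore take it finite, since truncations of $E$ converge in trace norm.

### B. Protocol description

(1) In each round, Alice chooses a setting and sends the corresponding pulse.

(2) Bob measures in the basis $Z$ or $X$, chosen with probabilities $p^B_Z,p^B_X>0$.

(3) After all measurements, the users announce a value $c_i$ for each round.

* If there was no detection, $c_i=\emptyset$.
* If there was a detection, both chose $Z$, and Alice used the signal intensity $\mu_s$, then $c_i=\star$. This is a *key round*, and Alice's bit is $z_i$.
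* Any other round is a *test round*, and $c_i$ lists Alice's setting and Bob's basis and outcome.

Outside key rounds we set $z_i=0$. Let $m$ be the number of possible announcements other than $\emptyset$, and let $p_\star=p_{Z\mu_s}p^B_Z$.

(4) The users perform error correction and verification, communicating $\ell_{\rm EC}$ bits. They then hash the whole sifted key to $\ell$ bits with a pairwise independent hash family. Both lengths are functions of $\mathbf c=(c_1,\dots,c_N)$. They abort if verification fails or $\ell\le0$.

Verification ensures correctness as usual. The protocol is *$\varepsilon$-secret* if its output is within trace distance $\varepsilon$ of the output in which the key is replaced by an independent uniform string of the same length.

## III. Security proof

The main idea is to add the rounds to a Rényi entropy one at a time. The influence of the rounds already added can be written exactly as a *filter*, that is, a post-selection acting on Eve's system and on classical data. The filter has no access to the phases. While analysing round $k$, we can therefore condition on all of $\phi_{\neg k}$ and use Eq. (1), and then undo this conditioning before the next round. No two phases ever need to be conditionally independent.

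The price is that the single-round attack is post-selected. In Sec. III B we show that this costs nothing asymptotically. In Sec. III C we use explicit inequalities that survive any post-selection.

### A. Reduction to a filtered single round

For $0<\lambda\le1$, set $\alpha=1+\lambda$ and $s=\lambda/2\alpha$. For positive operators with $\rho$ supported in $\sigma$, define
$$\mathcal Q(\rho\|\sigma)=\operatorname{Tr}\big[(\sigma^{-s}\rho\,\sigma^{-s})^\alpha\big].\tag{2}$$
We use the following standard properties [14].

* $\mathcal Q$ increases with $\rho$, decreases with $\sigma$, and satisfies $\mathcal Q(a\rho\|b\sigma)=a^\alpha b^{-\lambda}\mathcal Q(\rho\|\sigma)$. In particular, $\mathcal Q(\rho\|\sigma)\le\operatorname{Tr}\rho$ if $\rho\le\sigma$.
* $\mathcal Q$ is additive on direct sums and jointly subadditive in $(\rho,\sigma)$. For fixed $\sigma$, it is superadditive in $\rho$.

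Let $\rho_{\mathbf z,\mathbf c}$ be Eve's unnormalised state when the classical data are $(\mathbf z,\mathbf c)$. An omitted index is summed over. The following two lemmas are known tools, adapted from Refs. [15–18]; Appendix A proves them in the form we need.

**Lemma 1.** *Suppose that operators $\sigma_{\mathbf c}\ge0$, weights $\pi(\mathbf c)>0$ and a function $\ell_0$ satisfy*
$$\sum_{\mathbf c}\pi(\mathbf c)\operatorname{Tr}\sigma_{\mathbf c}\le1,\qquad \sum_{\mathbf z,\mathbf c}2^{\lambda\ell_0(\mathbf c)}\mathcal Q(\rho_{\mathbf z,\mathbf c}\|\sigma_{\mathbf c})\le1.\tag{3}$$
*Then the protocol is $\varepsilon$-secret if $\ell\le\ell_0(\mathbf c)+\log\pi(\mathbf c)-\ell_{\rm EC}-\frac\alpha\lambda\log\frac1\varepsilon$.*

**Lemma 2.** *Let $\rho=\sum_v\rho_v$ with $\rho_v\ge0$, and put $X=\sigma^{-s}\rho\sigma^{-s}$ and $K=X^{\lambda/2}\sigma^{-s}$. Then*
$$\mathcal Q(\rho\|\sigma)=\operatorname{Tr}K\rho K^\dagger,\qquad \mathcal Q(\rho_v\|\sigma)=\mathcal Q(K\rho_vK^\dagger\|K\rho K^\dagger).\tag{4}$$
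*If $\rho\le\sigma$, then $K^\dagger K\le \mathbb I$.*

### B. Asymptotic key rate

The *model source* of Refs. [4,5] independently emits the encodings of
$$\rho^\mu_{\rm model}=q\,\rho^\mu_{\rm PR}+(1-q)|\sqrt\mu\rangle\langle\sqrt\mu|,\tag{5}$$
where $\rho^\mu_{\rm PR}$ is the perfectly phase-randomised pulse. A collective attack on it is a channel $\Lambda$ from one pulse to Bob and Eve. It determines a distribution $P_\Lambda(c)$ and an entropy $S_\Lambda=H(Z|CE)$, where $Z$ and $C$ hold $z$ and $c$.

Set $\pi(\emptyset)=1$, $\pi(\star)=p_\star$, and $\pi(c)=(1-p_\star)/m$ for test rounds.

**Theorem 1.** *Let $g$ be a real function of one announcement such that*
$$S_\Lambda\ge\sum_cP_\Lambda(c)g(c)\tag{6}$$
*for every collective attack on the model source. For each $\delta>0$ there are $\kappa>0$ and $N_0$ with the following property. For all $N\ge N_0$, all phase distributions obeying (B1), and all coherent attacks, the protocol is $2^{-\kappa N}$-secret if*
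$$\ell\le\sum_{i=1}^N\big[g(c_i)+\log\pi(c_i)\big]-\ell_{\rm EC}-\delta N.\tag{7}$$

Before the proof, we derive the resulting rate. Let $\mathbf Y$ list the probabilities of the announcements $c\ne\emptyset$, conditioned on the corresponding choices of the users. Define
$$H_q(\mathbf Y)=\lim_{\xi\to0}\ \inf\{S_\Lambda/p_\star:\ \|\mathbf Y_\Lambda-\mathbf Y\|\le\xi\}.\tag{8}$$
This quantity does not depend on the choice probabilities.

**Corollary.** *If the observed statistics converge to $\mathbf Y$, the key rate*
$$R=H_q(\mathbf Y)-f\,Q_s\,h(E_s)\tag{9}$$
*is asymptotically achievable. Here $Q_s$ and $E_s$ are the signal gain and bit-error rate, $h$ is the binary entropy, and $f$ is the error-correction inefficiency.*

*Proof.* Eve can mix two attacks and remember which one she used, so $H_q$ is convex. It is lower semicontinuous by construction. Hence it has an affine minorant that is within $\delta$ of it at $\mathbf Y$. Multiplied by $p_\star$, this minorant has the form $\sum_cP(c)g(c)$, and $g$ obeys Eq. (6). The mean of $-\log\pi(c)$ is at most $h(p_\star)+(1-p_\star)\log m$. Now let $N\to\infty$, $\delta\to0$ and $p_\star\to1$. ∎

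Equation (9) is at least the rate in Eq. (17) of Ref. [4]. For any collective attack, tagging the eigenstates of $\rho^{\mu_s}_{\rm model}$ and applying the uncertainty relation shows that their privacy term is at most $S_\Lambda/p_\star$. That term is obtained from optimisations over compact sets with closed constraints, so it is lower semicontinuous in $\mathbf Y$. It is therefore at most $H_q$.

Conversely, the model source itself obeys (B1), and against a collective attack hashing cannot extract more than $S_\Lambda$ bits per round. Thus, for this protocol, no larger continuous function of the statistics can replace $H_q$.

#### Proof of Theorem 1

We must show that the filter of Lemma 2 leaves most rounds almost undisturbed. To do so, we first pass to a slightly noisy source that dominates the real one.

**The noisy source.** Alice equivalently prepares $|\Psi_\phi\rangle=\sum_x\sqrt{p_x}|x\rangle_A|\psi_{x,\phi}\rangle$ and measures $A$. Define the states
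$$\chi'=\tfrac14\sum_{b,\omega}\sum_{n\ge0}2^{-n-1}V_{b\omega}|n\rangle\langle n|V_{b\omega}^\dagger,\qquad \chi=\frac{\mathbb I_A}{|\mathcal X|}\otimes\chi'.$$
Put $\Pi_\phi=\mathbb I-|\Psi_\phi\rangle\langle\Psi_\phi|$ and $\chi_\phi=\Pi_\phi\chi\Pi_\phi/\operatorname{Tr}(\Pi_\phi\chi)$. For $0<\tau<1/2$, the noisy source has the same phase distribution as the real one, but prepares
$$\tilde\rho_\phi=(1-\tau)|\Psi_\phi\rangle\langle\Psi_\phi|+\tau\chi_\phi.\tag{10}$$
Tildes will denote its outputs. Under the same attack, $\rho_{\mathbf z,\mathbf c}\le(1-\tau)^{-N}\tilde\rho_{\mathbf z,\mathbf c}$.

For a bounded operator $J\ge0$, let
$$d_J(\phi)=\big\|\chi^{1/2}\Pi_\phi J|\Psi_\phi\rangle\big\|.$$
This measures how far $|\Psi_\phi\rangle$ is from being an eigenvector of $J$. Also let $L=\ln[(1-\tau)/\tau]$. The next two lemmas are proved in Appendices B and C.

**Lemma 3.** *Let $0\le M\le\mathbb I$ act on all $N$ rounds, and put*
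$$p=\mathbb E\operatorname{Tr}\Big[M\bigotimes_i\tilde\rho_{\phi_i}\Big]>0,\qquad J_k=\operatorname{Tr}_{\neg k}\Big[M\bigotimes_{i\ne k}\tilde\rho_{\phi_i}\Big].$$
*For any phase distribution, every set of $N'$ rounds contains a round $k$ with*
$$\mathbb E\,d_{J_k}(\phi_k)\le p\sqrt{\frac{\Delta}{\tau(1-\tau)L}},\qquad \tau\,\mathbb E\operatorname{Tr}[J_k\chi_{\phi_k}]\le p\,(\tau+\sqrt\Delta),\tag{11}$$
*where $\Delta=2\ln(1/p)/N'$.*

**Lemma 4.** *Let $P$ be any distribution of one phase, and let $\bar\Psi=\mathbb E_P|\Psi_\phi\rangle\langle\Psi_\phi|$. Let $\mathcal K$ be a completely positive, trace-non-increasing map on the pulse, with $J=\mathcal K^\dagger(\mathbb I)$ and $\bar j=\operatorname{Tr}J\bar\Psi>0$. If $\beta=\mathbb E_Pd_J/\bar j\le1$, there is a channel $\Lambda$ on the pulse with*
$$\|\mathcal K(\bar\Psi)/\bar j-\Lambda(\bar\Psi)\|_1\le C\beta^{1/8},\tag{12}$$
*where $C$ depends only on the protocol.*

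**One round.** Let $G=1+\max|g|$. For an unnormalised state $\nu$ of $Z$, $C$ and side information $E'$, define
$$\Phi(\nu)=\operatorname{Tr}\nu\,\big[H(Z|CE')-\mathbb E\,g(C)\big],$$
where the bracket is evaluated on $\nu/\operatorname{Tr}\nu$. By concavity of the conditional entropy, $\Phi$ is superadditive. It also satisfies $\Phi(\nu)\ge-G\operatorname{Tr}\nu$.

Suppose that $P$ obeys Eq. (1), so that $P=q\cdot\text{uniform}+(1-q)P'$. The emitted state is then the model state followed by $U_\theta$, with $\theta\sim P'$ [5]. This phase shift can be absorbed into the attack. Equation (6) therefore gives $\Phi\ge0$ for the measured output of any *channel*.

Now let $\nu$ be the measured output of a map $\mathcal K$ as in Lemma 4. The conditional entropy is uniformly continuous, independently of the dimension of $E'$ [19]. Hence there is $\beta_0\in(0,1]$, depending only on $\delta$, $g$ and the protocol, such that $\beta\le\beta_0$ implies $\Phi(\nu)\ge-\delta\bar j$. If $\beta>\beta_0$, we use $\Phi(\nu)\ge-G\bar j$. In both cases,
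$$\Phi(\nu)\ge-\delta\bar j-(G/\beta_0)\,\mathbb E_Pd_J.\tag{13}$$

**Adding a round.** For a set $S$ of rounds, write $v_S=(z_i,c_i)_{i\in S}$ and $g(v_S)=\sum_{i\in S}g(c_i)$. Define
$$\mathcal P(S)=\sum_{v_S}2^{\lambda g(v_S)}\mathcal Q(\tilde\rho_{v_S}\|\tilde\rho_E),\qquad\mathcal P(\varnothing)=1,\tag{14}$$
where $\tilde\rho_E$ is Eve's marginal state.

Let $K_{v_S}$ be given by Lemma 2 for the pair $(\tilde\rho_{v_S},\tilde\rho_E)$. Consider the following operation: run the attack, measure the rounds in $S$, record $v_S$, and apply $2^{\lambda[g(v_S)-G|S|]/2}K_{v_S}$ to $E$. By Lemma 2, this operation does not increase the trace. It has an effect $0\le M\le\mathbb I$ that does not depend on the values of the phases, and it succeeds with probability $p=2^{-\lambda G|S|}\mathcal P(S)$.

For $k\notin S$, let $\nu$ be the resulting unnormalised state of $z_k$, $c_k$ and $E'=(E,v_S)$. Equation (4) gives
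$$\frac{\mathcal P(S\cup\{k\})}{\mathcal P(S)}=\frac1p\sum_{z,c}2^{\lambda g(c)}\mathcal Q(\nu_{z,c}\|\nu_{E'}).$$
This ratio never exceeds $2^{\lambda G}$.

For a sharper bound, replace $\nu_{E'}$ by the smaller operator $\nu_c$. Lemma B.9 of Ref. [16] states that, for a bit $Z$ and $\lambda<1/\log5$, the sandwiched conditional entropy obeys $\tilde H^\downarrow_\alpha\ge H-\lambda\log^25$. Expanding the exponentials gives
$$\frac{\mathcal P(S\cup\{k\})}{\mathcal P(S)}\le1-\lambda\ln2\;\frac{\Phi(\nu)}p+C_G\lambda^2,\tag{15}$$
where $C_G$ depends only on $G$.

Conditioned on $\phi_{\neg k}$, the other rounds are in a fixed state, so the operation reduces to a map on pulse $k$ with effect $J_k$. The conditional distribution of $\phi_k$ obeys Eq. (1). We apply Eq. (13) to the first term of Eq. (10), and the bound $\Phi\ge-G\operatorname{Tr}$ to the second. Averaging over $\phi_{\neg k}$ and using superadditivity gives
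$$\Phi(\nu)\ge-\delta p-(G/\beta_0)\,\mathbb E\,d_{J_k}(\phi_k)-G\tau\,\mathbb E\operatorname{Tr}[J_k\chi_{\phi_k}].\tag{16}$$

Now choose
$$\lambda=\tau\sqrt L.$$
Suppose that $\mathcal P(S)\ge1$ and that at least $\delta N$ rounds lie outside $S$. Then $p\ge2^{-\lambda GN}$, so Lemma 3 applies to these rounds with $\Delta\le2\lambda G/\delta$. Divided by $p$, the first bound in Eq. (11) is $O(L^{-1/4})$ and the second is $O(\sqrt\lambda)$. Both vanish as $\tau\to0$.

We can therefore fix $\tau$, depending only on $\delta$, $g$ and the protocol, such that Eqs. (15) and (16) give
$$\mathcal P(S\cup\{k\})\le2^{3\lambda\delta}\,\mathcal P(S)\quad\text{for some }k\notin S.\tag{17}$$
Since $\tau/\lambda\to0$, we may also require $(1-\tau)^{-\alpha}\le2^{\lambda\delta}$.

**All rounds.** Starting from the empty set, add the round supplied by Eq. (17) whenever its hypotheses hold. Otherwise add any round. If $\mathcal P(S)<1$, the next value is at most $2^{\lambda G}$. Each of the last steps, of which there are at most $\delta N$, costs a factor of at most $2^{\lambda G}$. Thus
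$$\log\mathcal P(\{1,\dots,N\})\le\lambda\,[G+(G+3)\delta N].$$
Returning to the real source multiplies each $\mathcal Q$ by at most $(1-\tau)^{-\alpha N}\le2^{\lambda\delta N}$.

Finally, let $\sigma_{\mathbf c}$ be the block of $\tilde\rho_E$ that has the detection pattern of $\mathbf c$, and let $\pi(\mathbf c)=\prod_i\pi(c_i)$. Both conditions in Eq. (3) then hold with $\ell_0=\sum_ig(c_i)-G-(G+4)\delta N$. Applying Lemma 1 with $\varepsilon=2^{-\lambda\delta N/\alpha}$ and rescaling $\delta$ proves the theorem. ∎

### C. Finite key length

The proof above converges slowly in $N$. For finite blocks, we give a separate bound that needs neither the noisy source nor the limit $p_\star\to1$.

We take the ideal BB84 encodings of Ref. [4] and the intensities $\mu_s>\mu_w>0$ and $0$. Let $r=\mu_w/\mu_s$, choose $\gamma\in(0,1/2)$, and define
$$\kappa_0=q+\frac{1-q}\gamma,\qquad\kappa_1=q+\frac{1-q}{1-2\gamma},\qquad\kappa_2=q+\frac{1-q}{\gamma(1-r)}.$$
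We require $D=\mu_w(\kappa_1-\kappa_2r)>0$. The scores below estimate the single-photon yield and error yield. They are zero for announcements not listed.

| Announcement $c$ | $\hat Y(c)$ | $\hat T(c)$ |
|---|---|---|
| $\star$ | $-\kappa_2r^2e^{\mu_s}/(qDp_\star)$ | $0$ |
| test, Alice sent $(Z,\mu_w)$ | $e^{\mu_w}/(Dp_{Z\mu_w})$ | $0$ |
| test, Alice sent $(Z,0)$ | $-(\kappa_0-\kappa_2r^2)/(Dp_{Z0})$ | $0$ |
| test, both $X$, intensity $\mu_w$, bits differ | $0$ | $e^{\mu_w}/(q\mu_wp_{X\mu_w}p_X^B)$ |
| test, both $X$, intensity $0$, bits differ | $0$ | $-1/(\mu_wp_{X0}p_X^B)$ |

Before the run, fix $\lambda\in(0,1]$, $\bar e\in(0,1/2)$ and $0<\xi\le p_\star q(1-r)e^{-\mu_s}$. Put
$$a_1=1-(2-2\bar e)^{-\lambda},\qquad a_2=(2\bar e)^{-\lambda}-(2-2\bar e)^{-\lambda},\qquad\vartheta=(\xi^2/2)^\lambda,$$
$$u(c)=p_\star q\mu_se^{-\mu_s}\,[a_1\hat Y(c)-a_2\hat T(c)],\qquad u_-=\sum_{\text{test }c}\max\{0,-u(c)\}.$$
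Define the weights $W(\emptyset)=1$ and
$$W(\star)=\frac1{1-u(\star)+\xi u_-},\qquad W(c)=1+W(\star)\,u(c)\,\vartheta^{\operatorname{sgn}u(c)}\quad\text{for test }c.\tag{18}$$
They are all positive if $\lambda$ is small enough.

**Theorem 2.** *Suppose that all weights are positive, and let $n$ be the number of detections. For every $N$, every phase distribution obeying (B1), and every coherent attack, the protocol is $\varepsilon$-secret if*
$$\ell\le\frac1\lambda\sum_{i=1}^N\log W(c_i)-n\log(1+m\xi)-\ell_{\rm EC}-\frac{1+\lambda}\lambda\log\frac1\varepsilon.\tag{19}$$

The proof is in Appendix D. To interpret Eq. (19), let $\bar n$ be the anticipated number of detections. Take $\xi=1/\bar n$ and $\lambda^2=\log(1/\varepsilon)/(\bar n\log\bar n)$, and suppose that $n=O(\bar n)$ and $\lambda\log\bar n\to0$. Since $\log W(c)=u(c)\log e+O(\lambda^2\log\bar n+\lambda\xi)$, the right-hand side of Eq. (19) equals
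$$Np_\star q\mu_se^{-\mu_s}\Big[Y^{\rm L}\log(2-2\bar e)-T^{\rm U}\log\frac{1-\bar e}{\bar e}\Big]-\ell_{\rm EC}-O\Big(\sqrt{\bar n\log\bar n\,\log\tfrac1\varepsilon}\Big).\tag{20}$$
Here $Y^{\rm L}$ and $T^{\rm U}$ are the averages of $\hat Y(c_i)$ and $\hat T(c_i)$ over all $N$ rounds. The implied constant depends on $q$ and the protocol parameters, but not on the loss or the correlations.

For $\bar e=T^{\rm U}/Y^{\rm L}$, the bracket in Eq. (20) equals $Y^{\rm L}[1-h(\bar e)]$. At $q=1$, the estimates reduce to the usual vacuum-plus-weak-decoy bounds [20].

## IV. Discussion

We have shown that $q$ is the only property of the phase distribution needed for the security of decoy-state BB84. The correlation length need not be known or finite, and the key need not be split. Partitioning into $l_c+1$ groups requires roughly $l_c+1$ times more data [9], whereas Eq. (19) contains no such factor.

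Assumption (B1) covers sources with long memory. Suppose that changing $\phi_{i-l}$ changes the natural logarithm of the density of $\phi_i$ given the past by at most $D_l$, for each $l\ge0$. Changing one phase then multiplies the joint density by at most $\exp\sum_lD_l$. Hence (B1) holds with $q=\exp(-\sum_lD_l)$, even if $D_l$ decays only as a summable power.

The closed-form bound also tolerates loss. For a pure-loss channel of transmittance $\eta$, the gains are $1-e^{-\eta\mu}$ and $T^{\rm U}=0$. For small $r$, this gives
$$Y^{\rm L}\ge\eta\,(1-\kappa_2re^{\mu_s}/q)/\kappa_1.$$
With $\gamma=\sqrt r$ and $r\to0$, the guaranteed rate approaches $q\mu_se^{-\mu_s}\eta$ for every $q>0$.

As an example, take the value $q=0.9924$ inferred in Ref. [4] for a 5 GHz source, with $\mu_s=0.5$, $\mu_w=0.1$ and $\gamma=1/4$. Direct substitution gives $qY^{\rm L}/\eta\approx0.944$ as $\eta\to0$, compared with $0.969$ at $q=1$.

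The proof of Theorem 1 uses (B1) only to show that $\Phi\ge0$ for channels. It therefore holds unchanged if all the conditional phase distributions lie in some other known set, provided that Eq. (6) holds for every independent source drawn from that set. This includes discrete phase randomisation with correlated errors.

Some limitations remain. The constants of Theorem 1 are impractical, and the asymptotic rate of Theorem 2 can be lower than Eq. (9). Both theorems assume that the announcements follow all measurements. Finally, $q$ must still be established by characterising the source [3].

## Appendix A: Proofs of Lemmas 1 and 2

**Lemma 1.** We use Theorem 8 of Ref. [15]. For a normalised state $\sum_z|z\rangle\langle z|\otimes\rho_z$, any state $\sigma$ and $1<\alpha\le2$, it shows that pairwise independent hashing to $\ell$ bits has trace-distance error at most $[2^{\lambda\ell}\sum_z\mathcal Q(\rho_z\|\sigma)]^{1/\alpha}$. By homogeneity, the bound for unnormalised operators gains a factor $(\operatorname{Tr}\sigma)^{\lambda/\alpha}$.

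Apply this to each $\mathbf c$ and each of the at most $2^{\ell_{\rm EC}}$ transcripts $t$, conditioning on any independent public seeds. Aborted runs contribute nothing. By Hölder's inequality, the total error is at most
$$\Big[\sum_{\mathbf c,t}\pi2^{-\ell_{\rm EC}}\operatorname{Tr}\sigma_{\mathbf c}\Big]^{\lambda/\alpha}\Big[\sum_{\mathbf z,\mathbf c,t}2^{\lambda(\ell+\ell_{\rm EC}-\log\pi)}\mathcal Q(\rho_{\mathbf z,\mathbf c,t}\|\sigma_{\mathbf c})\Big]^{1/\alpha},$$
where the sums run over the runs that do not abort. The first bracket is at most $1$. Superadditivity in $\rho$ removes the sum over $t$ from the second, which is then at most $\varepsilon^\alpha$ by Eq. (3). ∎

**Lemma 2.** This is the identity behind the chain rule of Ref. [16]. We have $K\rho K^\dagger=X^\alpha$, which gives the first equality. Since $(X^\alpha)^{-s}=X^{-\lambda/2}$,
$$(X^\alpha)^{-s}K\rho_vK^\dagger(X^\alpha)^{-s}=\sigma^{-s}\rho_v\sigma^{-s},$$
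which gives the second. If $\rho\le\sigma$, then $X\le\sigma^{1/\alpha}$. Operator monotonicity gives $X^\lambda\le\sigma^{2s}$, and hence $K^\dagger K\le\mathbb I$. ∎

## Appendix B: Proof of Lemma 3

Fix all phases, and put $\rho=\bigotimes_i\tilde\rho_{\phi_i}$ and $F=\operatorname{Tr}M\rho$. Phases with $F=0$ contribute nothing to Eq. (11), so assume $F>0$. The state $\sigma=\rho^{1/2}M\rho^{1/2}/F$ satisfies $\sigma\le\rho/F$. Its marginals are
$$\sigma_k=\tilde\rho_{\phi_k}^{1/2}J_k\tilde\rho_{\phi_k}^{1/2}/F.$$

Write $\Pi_{\phi_k}\sigma_k|\Psi_{\phi_k}\rangle=o_k|e_k\rangle$, with $o_k\ge0$ and $|e_k\rangle$ a unit vector orthogonal to $|\Psi_{\phi_k}\rangle$. The two terms of Eq. (10) have orthogonal supports, so
$$o_k=\sqrt{\tau(1-\tau)}\,\big\|\chi_{\phi_k}^{1/2}J_k|\Psi_{\phi_k}\rangle\big\|/F\ \ge\ \sqrt{\tau(1-\tau)}\,d_{J_k}(\phi_k)/F.$$

Map each round to a qubit, using the Kraus operators $|0\rangle\langle\Psi_{\phi_k}|+|1\rangle\langle e_k|$ and $|1\rangle\langle e|$, where $|e\rangle$ runs over an orthonormal basis of the remaining space. The state $\tilde\rho_{\phi_k}$ becomes $\rho'=\operatorname{diag}(1-\tau,\tau)$. The state $\sigma_k$ becomes a state $\sigma_k'$ with off-diagonal element $o_k$ and with
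$$y_k:=\langle1|\sigma_k'|1\rangle=\tau\operatorname{Tr}[J_k\chi_{\phi_k}]/F.$$
The maps preserve the inequality $\sigma\le\rho/F$. Superadditivity of the relative entropy with respect to a product state then gives, in natural units,
$$\sum_kD(\sigma_k'\|\rho')\le\ln(1/F).\tag{21}$$

Let $\hat X$ be the Pauli flip operator. For real $t$,
$$\operatorname{Tr}e^{\ln\rho'+t\hat X}=\frac{\cosh\sqrt{L^2/4+t^2}}{\cosh(L/2)}\le e^{t^2/L}.$$
The Gibbs variational principle gives $D(\sigma'_k\|\rho')\ge2to_k-t^2/L$. Choosing $t=Lo_k$ yields $D(\sigma_k'\|\rho')\ge Lo_k^2$. This factor $L$ is what allows $\tau\ll\lambda$ in the main text. Pinsker's inequality also gives $D(\sigma_k'\|\rho')\ge(y_k-\tau)^2$.

Insert both bounds in Eq. (21), multiply by $F$, and average over the phases. Since $\mathbb E[F\ln(1/F)]\le p\ln(1/p)$ by concavity, one of the $N'$ rounds satisfies
$$\mathbb E\big[L\tau(1-\tau)\,d_{J_k}(\phi_k)^2/F+F(y_k-\tau)^2\big]\le p\Delta.$$
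The Cauchy–Schwarz inequality and $\mathbb EF=p$ give both bounds in Eq. (11). ∎

## Appendix C: Proof of Lemma 4

Below, $C$ denotes constants that depend only on the protocol. Put $j(\phi)=\langle\Psi_\phi|J|\Psi_\phi\rangle$, so that
$$d_J(\phi)^2=|\mathcal X|^{-1}\sum_xp_x\big\|\chi'^{1/2}(J-j(\phi))|\psi_{x,\phi}\rangle\big\|^2.$$
The Cauchy–Schwarz inequality in the Fock basis gives $|\psi_{x,\phi}\rangle\langle\psi_{x,\phi}|\le8e^\mu\chi'$. Hence every $|\psi_{x,\phi}\rangle$ equals $\chi'^{1/2}$ applied to a vector of norm at most $C$.

For a fixed setting $x$, it follows that
$$|\langle\psi_{x,\phi'}|(J-j(\phi))|\psi_{x,\phi}\rangle|\le Cd_J(\phi).$$
Exchange $\phi$ and $\phi'$, take the complex conjugate, and subtract. Since $|\langle\psi_{x,\phi'}|\psi_{x,\phi}\rangle|\ge e^{-2\mu}$, we obtain $|j(\phi)-j(\phi')|\le C[d_J(\phi)+d_J(\phi')]$. Therefore
$$\mathbb E_P|j-\bar j|\le C\beta\bar j,\qquad \mathbb E_P\zeta\le C\beta\bar j,$$
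where $\zeta(\phi)=\|\chi^{1/2}(J-\bar j)|\Psi_\phi\rangle\|$.

Let $\mathcal B$ be the set of phases with $\zeta>\bar j\sqrt\beta$. By Markov's inequality, $P(\mathcal B)\le C\sqrt\beta$. Consequently $\mathbb E_P[j\,1_{\mathcal B}]\le C\bar j\sqrt\beta$.

Define an operator $\Gamma$ on $L^2(P)\otimes\mathbb C^{\mathcal X}$ by
$$\Gamma v=\mathbb E_P\sum_x\sqrt{p_x}\,v_x(\phi)|\psi_{x,\phi}\rangle.$$
It factorises as $\Gamma=\chi'^{1/2}\tilde\Gamma$, with Hilbert–Schmidt norm $\|\tilde\Gamma\|_2\le C$. Hölder's inequality gives
$$\|\Gamma^\dagger(J-\bar j)\Gamma1_{\mathcal B^c}\|_1\le\|\tilde\Gamma\|_2\,\|\chi'^{1/2}(J-\bar j)\Gamma1_{\mathcal B^c}\|_2\le C\bar j\sqrt\beta,$$
$$\|\Gamma^\dagger J\Gamma1_{\mathcal B}\|_1\le\sqrt{\bar j\;\mathbb E_P[j\,1_{\mathcal B}]}\le C\bar j\beta^{1/4},\qquad\|\Gamma^\dagger\Gamma1_{\mathcal B}\|_1\le\sqrt{P(\mathcal B)}\le C\beta^{1/4}.$$
Together, these imply $\|\Gamma^\dagger J\Gamma/\bar j-\Gamma^\dagger\Gamma\|_1\le C\beta^{1/4}$.

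The function $\phi\mapsto|\Psi_\phi\rangle$ is a purification of $\bar\Psi$, with purifying space $L^2(P)$. Its marginal on $L^2(P)\otimes A$ is the transpose of $\Gamma^\dagger\Gamma$. After a Stinespring dilation of $\mathcal K/\bar j$ acts on the pulse, this marginal is the transpose of $\Gamma^\dagger J\Gamma/\bar j$.

By Uhlmann's theorem and the Fuchs–van de Graaf inequalities, an isometry on the pulse reproduces the dilated output to within $C\beta^{1/8}$ in trace norm. Here we enlarge the dilation space if necessary. Tracing out that space and $L^2(P)$ gives Eq. (12). ∎

## Appendix D: Proof of Theorem 2

### 1. Operator inequalities

Given $\phi_{\neg k}$, let $\varrho_\mu$ be the state of the laser mode in round $k$ at intensity $\mu$. By Eq. (1), $\varrho_\mu$ equals $q\rho^\mu_{\rm PR}$ plus $1-q$ times a mixture of coherent states of intensity $\mu$.

For any positive probability vector $(\gamma_n)$, the Cauchy–Schwarz inequality bounds each such coherent state by $\sum_ne^{-\mu}\mu^n|n\rangle\langle n|/(n!\,\gamma_n)$. Take $\gamma_0=\gamma$, $\gamma_1=1-2\gamma$, and $\gamma_n=\gamma(1-r)r^{n-2}$ for $n\ge2$. Then
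$$e^{\mu_w}\varrho_{\mu_w}\le\kappa_0|0\rangle\langle0|+\kappa_1\mu_w|1\rangle\langle1|+\kappa_2r^2\sum_{n\ge2}\frac{\mu_s^n}{n!}|n\rangle\langle n|.$$
Combining this with $\varrho_\mu\ge q\rho^\mu_{\rm PR}$ gives
$$D|1\rangle\langle1|\ge e^{\mu_w}\varrho_{\mu_w}-\frac{\kappa_2r^2e^{\mu_s}}q\varrho_{\mu_s}-(\kappa_0-\kappa_2r^2)|0\rangle\langle0|,\tag{22}$$
$$q\mu_w|1\rangle\langle1|\le e^{\mu_w}\varrho_{\mu_w}-q|0\rangle\langle0|.\tag{23}$$
The choice $\gamma_n=(1-r)r^n$ similarly gives
$$\varrho_{\mu_w}\le\frac{e^{\mu_s}}{q(1-r)}\varrho_{\mu_s}\le\frac{p_\star}\xi\varrho_{\mu_s},\qquad|0\rangle\langle0|\le\frac{p_\star}\xi\varrho_{\mu_s}.\tag{24}$$

### 2. The induction

Define $\mathcal N(c,c')=\delta_{cc'}+\xi$ if $c,c'\ne\emptyset$, and $\mathcal N(c,c')=\delta_{cc'}$ otherwise. Set
$$\sigma_{\mathbf c}=\sum_{\mathbf c'}\prod_i\mathcal N(c_i,c_i')\,\rho_{\mathbf c'},\qquad\pi(\mathbf c)=(1+m\xi)^{-n}.$$
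The first condition in Eq. (3) holds with equality, and $\sigma_{\mathbf c}\ge\rho_{\mathbf c}$. Let
$$\mathcal P_k=\sum_{\mathbf c}\sum_{z_1,\dots,z_k}\Big(\prod_{i\le k}W(c_i)\Big)\mathcal Q(\rho_{z_1\dots z_k,\mathbf c}\|\sigma_{\mathbf c}).$$
Then $\mathcal P_0\le1$. By Lemma 1, it suffices to prove $\mathcal P_k\le\mathcal P_{k-1}$ for each $k$.

Fix $z_1,\dots,z_{k-1}$ and all announcements except $c=c_k$, and suppress them from the notation. The term $c=\emptyset$ is the same in $\mathcal P_k$ and $\mathcal P_{k-1}$, so from now on $c\ne\emptyset$. Put $A_c=\mathcal Q(\rho_c\|\sigma_c)$. We must show that
$$W(\star)\sum_z\mathcal Q(\rho_{z,\star}\|\sigma_\star)+\sum_{\text{test }c}[W(c)-1]A_c\le A_\star.\tag{25}$$

Take $X$ and $K$ from Lemma 2 for the pair $(\rho_\star,\sigma_\star)$. Put $M=K^\dagger K$ and $t_c=\operatorname{Tr}M\rho_c$, so that $t_\star=A_\star$.

### 3. Test rounds

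The definition of $\mathcal N$ ensures that $\sigma_c\le(2/\xi)\sigma_{c'}$ for all $c,c'\ne\emptyset$. Hölder's inequality and the operator monotonicity of $\sigma\mapsto\sigma^{2s}$ give
$$t_c\le\|\sigma_c^sM\sigma_c^s\|_{\alpha/\lambda}\,A_c^{1/\alpha}\le(2/\xi)^{\lambda/\alpha}\|X^\lambda\|_{\alpha/\lambda}\,A_c^{1/\alpha}=(2t_\star/\xi)^{\lambda/\alpha}A_c^{1/\alpha}.$$
If $t_c>\xi t_\star$, this implies $A_c\ge\vartheta t_c$. Hence, in all cases,
$$A_c\ge\vartheta\,(t_c-\xi t_\star).\tag{26}$$

If $u(c)>0$, Alice sent either the vacuum or a weak $Z$-basis pulse. Given $\phi_{\neg k}$, Eve's state is a positive linear function of pulse $k$, and detection does not depend on Bob's basis. Averaging Eq. (24) over $\phi_{\neg k}$ therefore gives $\rho_c\le\rho_\star/\xi$. With $X_c=\sigma_\star^{-s}\rho_c\sigma_\star^{-s}\le X/\xi$, we obtain
$$A_c\le(2/\xi)^\lambda\operatorname{Tr}X_c^\alpha\le(2/\xi^2)^\lambda\operatorname{Tr}X_cX^\lambda=t_c/\vartheta.\tag{27}$$

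Using Eq. (26) where $u(c)<0$ and Eq. (27) where $u(c)>0$ yields
$$\sum_{\text{test }c}[W(c)-1]A_c\le W(\star)\Big[\sum_{\text{test }c}u(c)t_c+\xi u_-t_\star\Big].\tag{28}$$

### 4. Key rounds

Given $\phi_{\neg k}$, the following steps define a completely positive map on pulse $k$: apply the attack, project onto the fixed data of the other rounds and onto a detection in round $k$, and apply $K$. Let $\bar{\mathcal K}$ be the average of this map over $\phi_{\neg k}$.

For single-photon inputs to $\bar{\mathcal K}$ with a uniform bit, let $Y$ be the output trace, which is the same in both bases. Let $T$ be the part of that trace in which Bob obtains an error when both users choose $X$. Applying the maps to Eqs. (22) and (23) and averaging gives
$$Y\ge\sum_c\hat Y(c)t_c,\qquad T\le\sum_c\hat T(c)t_c.\tag{29}$$

By Eq. (4), the key term in Eq. (25) involves $\sum_z\mathcal Q(\nu_z\|\nu_0+\nu_1)$, where $\nu_z=K\rho_{z,\star}K^\dagger$. Since $\varrho_{\mu_s}\ge q\mu_se^{-\mu_s}|1\rangle\langle1|$, each $\nu_z$ is the sum of two positive operators. One is the single-photon output of $\bar{\mathcal K}$, with total weight $p_1Y$, where $p_1=p_\star q\mu_se^{-\mu_s}$. The other is a remainder. By joint subadditivity, we may treat them separately, and the remainder contributes at most its trace, $t_\star-p_1Y$.

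The single-photon part arises from applying $\bar{\mathcal K}$ to half of a maximally entangled qubit pair. For mutually unbiased measurements $Z$ and $X$ of a qubit, the uncertainty relation of Refs. [14,21] states that
$$\tilde H_\alpha^\downarrow(Z|E)+\bar H^\uparrow_{1/\alpha}(X|B)\ge1,$$
where $\bar H^\uparrow$ is the optimised Petz conditional entropy. The second term is at most the Rényi entropy of order $1/\alpha$ of an error bit with probability $e=T/Y$. The single-photon part therefore contributes at most
$$p_1Y\,2^{-\lambda}\big[e^{1/\alpha}+(1-e)^{1/\alpha}\big]^\alpha\le p_1\,2^{-\lambda}\big[T\bar e^{-\lambda}+(Y-T)(1-\bar e)^{-\lambda}\big],$$
where the last step is Hölder's inequality. If $Y=0$, this part vanishes.

Adding the two contributions, and using Eq. (29) with $a_1,a_2>0$, gives
$$\sum_z\mathcal Q(\rho_{z,\star}\|\sigma_\star)\le t_\star-p_1(a_1Y-a_2T)\le t_\star-\sum_cu(c)t_c.\tag{30}$$

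By Eqs. (28) and (30), the left-hand side of Eq. (25) is at most
$$W(\star)\,[1-u(\star)+\xi u_-]\,t_\star=t_\star=A_\star.$$
This completes the induction. ∎
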